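\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=25mm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\fp}{f.p.}
\newcommand{\sF}{\mathsf F}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\one}{\mathbf 1}

\title{Voros Coefficients and Topological Recursion for the Elliptic
Hypergeometric Equation and Rigid Elliptic Difference Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iwaki, Koike and Takei related the Voros coefficients of the Gauss equation
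to the free energy of the topological recursion and computed both. We extend
their theorem to the elliptic hypergeometric equation and to rigid symmetric
elliptic difference equations of arbitrary order. The free energy is an
explicit finite sum of Weierstrass functions with Bernoulli coefficients,
governed by the inversion set of a reflection in the Weyl group of type
$E_{n+1}$. The formula for the Gauss curve is a limiting case. We also show
that the rigidity hypothesis cannot be dropped.
\end{abstract}

\tableofcontents

\section{Introduction}

A Voros coefficient compares the normalizations of a WKB solution at two
singular points. For the Gauss equation and its confluent forms, Iwaki, Koike
and Takei \cite{IKT1,IKT2} proved that it is a finite difference of the free
energy $F=\sum_g\hbar^{2g-2}F_g$ of the topological recursion \cite{EO}. From
this they derived a three-term difference equation for $F$ and closed
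expressions for both series. For the Gauss curve and $g\ge2$ they found
\begin{equation}\label{eq:gauss}
F_g^{\rm Gauss}=\frac{B_{2g}}{2g(2g-2)}\Bigl\{
\sum_{\pm,\pm}(\lambda_0\pm\lambda_1\pm\lambda_\infty)^{2-2g}
-\sum_{i=0,1,\infty}(2\lambda_i)^{2-2g}\Bigr\}.
\end{equation}

Takei \cite{T} obtained the same results for two equations of order three.
Iwaki and Kidwai \cite{IKi} interpreted \eqref{eq:gauss} as a sum over BPS
states and conjectured such a formula for all uncoupled BPS structures. Aoki
and Uchida \cite{AU} computed the Voros coefficients of ${}_NF_{N-1}$ at $0$
and $\infty$, and Kidwai and Osuga \cite{KO} treated refined versions of two
confluent curves. Hock \cite{H} derived further closed formulas from the
$x$--$y$ duality, for curves on which $dx$ and $dy$ are meromorphic.

The Gauss equation is itself a degenerate member of a hierarchy, at the top
of which stands Spiridonov's elliptic hypergeometric equation \cite{S}. Rains
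\cite{R1,R2} placed the latter among the rigid symmetric elliptic difference
equations, which occur in every order, and showed that these correspond to
$(-2)$-curves on rational surfaces. In this paper we prove the four statements
of \cite[Theorem 3.1]{IKT2} for these curves, under the nondegeneracy
assumptions that we use to define the recursion. The form $W_{0,1}$ now has
logarithmic singularities, so the recursion is taken with the logarithmic
correction of \cite{A1} (see \cite{HMO} for free energies in that theory).

Let us state the result for the elliptic hypergeometric curve, which has six
parameters $t_1,\dots,t_6$. Put $E_1=\zeta$ and $E_{k+1}=-E_k'/k$, so that
$E_2=\wp$. Let $E_k(0)$ denote the constant term of the Laurent series of
$E_k$ at $0$.

\begin{thm}[Theorem \ref{thm:main} (i), (iii)]\label{thm:intro}
For $g\ge2$ and $E=E_{2g-2}$, the free energy of the elliptic hypergeometric
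curve is
\[
F_g=\frac{B_{2g}}{2g(2g-2)}\Bigl\{\frac12\sum_{\epsilon}
E\Bigl(\frac12\sum_j\epsilon_jt_j\Bigr)-\sum_{j<k}E(t_j-t_k)
+\frac12\sum_jE(2t_j)-4E(0)\Bigr\},
\]
where $\epsilon\in\{\pm1\}^6$ and $\epsilon_1\cdots\epsilon_6=1$. The Voros
coefficients of the elliptic hypergeometric equation are finite differences
of $F$.
\end{thm}

The $32$ sign vectors represent roots of $E_7$. For a general rigid curve of
class $d$ they are replaced by the positive roots that the reflection in $d$
makes negative.

In place of contiguity relations, we follow $F$ through Rains' reduction of a
rigid curve to a line. Middle convolution is used in a similar way for
differential equations in \cite{O,IKo}. The main step applies the
Spiridonov--Warnaar transform \cite{SW} to the wave function as a formal
Gaussian integral, in the way the Laplace transform enters the $x$--$y$
duality \cite{A2}. The constants are fixed by a gluing lemma, which also lets
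us bypass intermediate curves on which the recursion is not defined. That
lemma is modelled on the conifold gap theorems of \cite{IILZ,FCCZ,CCFZ}.

In \S\ref{sec:TR} we define the curves, their free energies and their
quantization. In \S\ref{sec:main} we state and prove the main theorem and
recover \eqref{eq:gauss}. Two lemmas on the wave function are proved in
Appendix \ref{sec:app}.

\section{Topological recursion and quantum curves}\label{sec:TR}

\subsection{Preliminaries}

Fix a lattice $\Lambda$. For $\omega\in\Lambda$ we have
$\sigma(s+\omega)=\pm e^{\eta(s+\omega/2)}\sigma(s)$, with $\eta=\eta(\omega)$
additive. With $X=\hbar\partial_s$ and $\mathcal S=2\sinh(X/2)$, define formal
series by $\log\Gamma(s)=\mathcal S^{-1}\log s$,
$\log\Gamma_\Lambda(s)=\mathcal S^{-1}\log\sigma(s)$ and
\begin{equation}\label{eq:sF}
\sF(s)=\mathcal S^{-2}\log\sigma
=X^{-2}\log\sigma-\frac1{12}\log\sigma
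+\sum_{g\ge2}\frac{B_{2g}\,\hbar^{2g-2}}{2g(2g-2)}E_{2g-2}(s).
\end{equation}
Thus $\Gamma(s+\hbar/2)=s\,\Gamma(s-\hbar/2)$. By $\sF(0)$ we mean the last sum
in \eqref{eq:sF} with the constants $E_{2g-2}(0)$.

Branches of logarithms and constants of integration are chosen arbitrarily.
Accordingly, $F\equiv F'$ means that $F-F'=\hbar^{-2}Q+Q_0$, where $Q$ is a
polynomial of degree at most two in the parameters and $Q_0\in\mathbb C$. In
this sense $\sF$ is even. The part of a series with positive powers of $\hbar$
is written $[\,\cdot\,]_+$.

\subsubsection{Spectral curves}

Let $2c\notin\Lambda$. We write points of $\PP\times\PP$ as
$(x,w)=(\wp(u),\wp(v))$. The elliptic curve $D=\{(\wp(u),\wp(u+c))\}$ is the
zero set of the biquadratic polynomial $P$ defined by
\begin{equation}\label{eq:P}
\prod_{\pm,\pm}\sigma(c\pm u\pm v)=\bigl(\sigma(c)\sigma(u)\sigma(v)\bigr)^4P(x,w).
\end{equation}
Let $\ell'=\log\sigma$, $G=\sum_{\pm,\pm}\ell(c\pm u\pm v)$ and
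$y=\partial_uG$. Then
\begin{equation}\label{eq:Y}
Y=e^y=\frac{\sigma(c+u)^2}{\sigma(c-u)^2}\,\frac{w-\wp(u+c)}{w-\wp(u-c)},
\qquad dy\wedge du=\wp'(c)\,\frac{dx\wedge dw}{P}.
\end{equation}
The function $Y$ is inverted by $u\mapsto-u$ and multiplied by $e^{4\eta c}$
under $u\mapsto u+\omega$.

\begin{dfn}
A spectral curve is a triple $C=(x(z),w(z),c)$, where $x$ and $w$ are rational
functions of degrees $r\ge1$ and $r'\ge0$. Its punctures are the points mapped
to $D$. It is \emph{admissible} if
\begin{itemize}
\item[(A1)] $(x,w)$ is an immersion transversal to $D$;
\item[(A2)] $x$ has simple ramification, and the ramification points, the
punctures and the points over the four branch values of $\wp$ form three
disjoint sets.
\end{itemize}
\end{dfn}

An admissible curve has $N=2r+2r'$ punctures $a_j$, with images
$(\wp(t_j),\wp(t_j+c))$. Near $a_j$ we use the branch of $u$ with
$u(a_j)=t_j$. By Abel's theorem we may choose $t_j\in\mathbb C$ with
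\begin{equation}\label{eq:bal}
t_1+\dots+t_N+2rc=0 .
\end{equation}

Let $b_1,\dots,b_n$ be the distinct $t_j$ modulo $\Lambda$, and let $m_i$ be
their multiplicities. Let $S$ be the blow-up of $\PP\times\PP$ at these $n$
points of $D$. Denote by $e_i$ the exceptional classes, and by $h,h'$ the
classes of the fibres of $x,w$. The strict transform of $C$ has class
\[
d=r'h+rh'-\sum_im_ie_i,\qquad K_S\cdot d=0,\qquad d^2=2rr'-\sum_im_i^2 .
\]
Following \cite{R1}, we call $C$ \emph{rigid} if $d^2=-2$, that is, if its
strict transform is smooth. In that case we take each $t_j$ equal to the
corresponding $b_i$. This is compatible with \eqref{eq:bal}, since
$\gcd(r,m_1,\dots,m_n)=1$ and a M\"obius transformation of $w$ shifts $c$ by
any half period.

\subsubsection{Definition of correlation functions}

Let $C$ be admissible. Put $W_{0,1}=y\,du$ and
$W_{0,2}=B=dz_1dz_2/(z_1-z_2)^2$. The stable correlation functions are
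\begin{multline}\label{eq:TR}
W_{g,k+1}(z_0,I)=\sum_{p}\Res_{z=p}
\frac{\frac12\int_{\bar z}^zB(z_0,\cdot)}{W_{0,1}(z)-W_{0,1}(\bar z)}
\Bigl[W_{g-1,k+2}(z,\bar z,I)\\
+\sideset{}{'}\sum_{g_1+g_2=g,\ I_1\sqcup I_2=I}
W_{g_1,|I_1|+1}(z,I_1)W_{g_2,|I_2|+1}(\bar z,I_2)\Bigr].
\end{multline}
Here $p$ runs over the ramification points of $x$, $\bar z$ is the local
conjugate, and the prime omits $W_{0,1}$. For $g\ge2$ put
$\phi_{g,0}=\frac1{2-2g}\sum_p\Res\phi_{0,1}W_{g,1}$, where
$d\phi_{0,1}=W_{0,1}$. Two branches of $W_{0,1}$ differ by a constant multiple
of $du$, which affects none of these quantities.

We use the following facts from \cite{EO,BEO}. Their proofs involve $y$ only
near the ramification points (cf.\ \cite[Appendix A]{A3}).
\begin{itemize}
\item The stable $W_{g,k}$ are symmetric, have poles only at ramification
points, and have no residues.
\item (Loop equations.) The sum $W_{g,k+1}(z,I)+W_{g,k+1}(\bar z,I)$, and the
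bracket in \eqref{eq:TR} with the $W_{0,1}$ terms restored, are holomorphic
multiples of $dx$ and $dx^2$ at $p$.
\item (Variational formula.) If $\delta W_{0,1}=d\varphi$ at fixed $x$, then
$\delta W_{g,k}=\sum_p\Res\varphi\,W_{g,k+1}$ for $k\ge1$, $(g,k)\ne(0,1)$,
and $\delta\phi_{g,0}=\sum_p\Res\varphi\,W_{g,1}$ for $g\ge2$.
\end{itemize}

Let $\tr$ denote the sum over a fibre of $x$ at fixed $u$. A stable $W_{g,k}$
has zero trace. It therefore has a unique rational primitive $\phi_{g,k}$, in
all variables, whose trace in each variable is zero. Write $x=q_1/q$ with
polynomials of resultant $1$, taking $z=\infty$ to be a general point, and put
\begin{equation}\label{eq:phi02}
\phi_{0,2}(z,z')=\log(z-z')+\rho(z)+\rho(z'),\qquad
\rho=\frac1r\log\frac{\sigma(u)^2}{q}.
\end{equation}
Comparing divisors gives, up to numerical constants,
\begin{equation}\label{eq:tr}
\tr y=\sum_j\log\frac{\sigma(t_j-u)}{\sigma(t_j+u)},\qquad
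\tr_z\phi_{0,2}(z,z')=\log\bigl(\sigma(u+u')\sigma(u-u')\bigr).
\end{equation}

\begin{lem}\label{lem:coord}
The $t_j$ are local coordinates on the space of admissible curves of degrees
$(r,r')$ modulo reparametrization. With $\partial_j=\partial/\partial t_j$ at
fixed $u$, we have $\partial_jW_{0,1}=-d\phi_{0,2}(z,a_j)$.
\end{lem}

\begin{proof}
By \eqref{eq:Y}, the form $\delta W_{0,1}-4\,\delta c\,\zeta(u)du$ is rational
in $z$. It is regular at ramification points, because
$\delta w|_x\,dx=\delta w\,dx-\delta x\,dw$. Its only poles are simple, with
residues $-\delta t_j$ at $a_j$ and $-2\delta c$ at the poles of $x$. With
\eqref{eq:bal} this gives the formula. If $\delta t=0$, then $\delta c=0$ and
$\delta w|_x=0$. Finally, the space has dimension $N$.
\end{proof}

In particular, $b_1,\dots,b_n$ are coordinates on the family of rigid curves
of class $d$.

\subsubsection{Definition of free energies}

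A star denotes the following regularization. Near $a_j$, with $s=u-t_j$, we
subtract $\log s$ from $y$ and $s\log s-s$ from $\phi_{0,1}$. When both
arguments of $\phi_{0,2}$ are near the same point, we subtract $\log(u-u')$.
All other functions are unchanged. Define $\phi_{1,0}$ and $\phi_{0,0}$ by
\begin{equation}\label{eq:F0}
\partial_j\phi_{1,0}=-\phi_{1,1}(a_j),\qquad
\partial_j\partial_k\phi_{0,0}=\phi^*_{0,2}(a_j,a_k)-\delta_{jk}\,y^*(a_j).
\end{equation}
The variational formula shows that these systems are integrable. For the
second, put $\theta_{jk}=\partial_u\phi^*_{0,2}(z,a_k)|_{z=a_j}$. Applying
$\partial_l$ to the right side gives the symmetric expression
\begin{equation}\label{eq:third}
-\phi_{0,3}(a_j,a_k,a_l)+\delta_{jk}\theta_{jl}+\delta_{kl}\theta_{kj}
+\delta_{lj}\theta_{lk}-\delta_{jk}\delta_{kl}\,\partial_uy^*(a_j).
\end{equation}
Near $a_j$ we normalize $\phi_{0,1}$ by
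$\phi_{0,1}^*(a_j)=-\partial_j\phi_{0,0}$. Lemma \ref{lem:coord}, the
variational formula and the residue theorem then give
\begin{equation}\label{eq:var}
\partial_j\phi^*_{g,k}=-\phi^*_{g,k+1}(\,\cdot\,,a_j)\qquad(g,k\ge0).
\end{equation}

For a linear functional $\gamma$ put
\[
\mathcal G(t;\gamma)=\sum_{g,k\ge0}\frac{\hbar^{2g-2+k}}{k!}\,
\gamma^{\otimes k}\phi^*_{g,k}.
\]
We use the evaluation $[z]$ at a point and, for $\nu\in\mathbb C^N$, the
functional
\[
\gamma^\nu=\sum_j\pi_{\nu_j}(\hbar\partial_u)\big|_{a_j},\qquad
\pi_\nu(X)=\frac1X-\frac{e^{\nu X}}{2\sinh(X/2)}\in\mathbb C[[X]].
\]

\begin{dfn}
The free energy of $C$ is $F=\mathcal G(t;\gamma^0)=\sum_g\hbar^{2g-2}F_g$.
\end{dfn}

The series $\pi_0=X/24+\cdots$ is odd. So $F_g$ is the Eynard--Orantin
invariant $\phi_{g,0}$ plus finitely many terms evaluated at the punctures.
Inserting $\gamma^0$ is the logarithmic correction of \cite{A1}, taken in the
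coordinate $u$.

\subsection{Quantization of spectral curves}

Let $\sum_j\nu_j=1$ and $\hat t=t+\hbar\nu$. The wave function is
$\psi=\exp\mathcal G(t;\gamma^\nu+[z])$, where $z$ is an ordinary point of
$C$. Up to a constant factor,
\begin{equation}\label{eq:form}
\psi\sqrt{du}=e^{\phi_{0,1}/\hbar}\prod_j(z-a_j)^{-\nu_j}\sqrt{dz}\,
\sum_{k\ge0}\hbar^kf_k(z)
\end{equation}
with rational functions $f_k$. A \emph{holomorphic series} is a power series
in $\hbar$ with holomorphic coefficients. All oscillatory integrals below are
formal Gaussian expansions at a nondegenerate critical point.

\begin{lem}\label{lem:wave}
The wave function has the following properties.
\begin{itemize}
\item[\rm(W1)] The $f_k$ have poles only at ramification points and punctures.
\item[\rm(W2)] Near a ramification point,
$\psi\sqrt{du}=\sqrt{d\xi/\hbar}\int
e^{(H(\xi)+\xi\tau-\tau^3/3)/\hbar}\beta(\xi,\tau)\,d\tau$. Here $\xi$ is a
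local coordinate on the $x$-line, $H$ is holomorphic, and $\beta$ is a
holomorphic series.
\item[\rm(W3)] Near $a_j$, $\psi/\Gamma(u-\hat t_j)$ is
$e^{\phi^*_{0,1}/\hbar}$ times a holomorphic series.
\end{itemize}
Every series \eqref{eq:form} with these properties is a constant multiple of
$\psi$.
\end{lem}

The proof is in \S\ref{app:wave}. The next statement identifies the equation
to which our Voros coefficients belong.

\begin{thm}\label{thm:QC}
Let $C$ be admissible and rigid, and let $\nu_j$ depend only on $t_j$, so that
$\hat b_i$ is defined. Put $\chi=\sigma(2u)^{-1/2}\psi$ and
$u_k=u+(k-r/2)\hbar$. Then
\begin{equation}\label{eq:QC}
\sum_{k=0}^r\frac{(-1)^kA_k(u)}{\prod_{l\ne k}\sigma(u_k+u_l)}\,\chi(u_k)=0,
\qquad A_0=\prod_i\prod_{l=0}^{m_i-1}\sigma\Bigl(\hat b_i-u_l-\frac\hbar2\Bigr).
\end{equation}
The $A_k$ are series in $\hbar$ with entire coefficients,
$A_{r-k}(u)=A_k(-u)$, and each period multiplies $A_k/A_0$ by a constant.
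\end{thm}

\begin{proof}
Let $\chi_\alpha$ and $Y_\alpha$ be the values on the $r$ sheets, and put
\[
M_k=\det\bigl(\chi_\alpha(u_l)\bigr)_{l\ne k}\Big/
\prod_{l<l',\ l,l'\ne k}\sigma(u_l+u_{l'}).
\]
Then \eqref{eq:QC} holds with $A_k=A_0M_k/M_0$, whose coefficients are
meromorphic. We claim that locally, after removing a common factor, all $M_k$
are holomorphic series and $M_0/A_0(u)$, $M_r/A_0(-u)$ are units.

The leading terms of the determinants for $k=0,r$ are given by the Vandermonde
determinant of the $Y_\alpha$. By rigidity, distinct sheets do not meet on
$S$. This proves the claim at ordinary points. There are three special cases.

At a branch point, (W2) shows that the $2\times2$ minors of the two sheets
involved are holomorphic multiples of the Airy Wronskian. In the leading term,
the zero of $Y_\alpha-Y_\beta$ cancels the pole of $\chi_\alpha\chi_\beta$.

At $u=b_i$, (W3) shows that each term of $M_k$ contains $m_i$ factors
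$\Gamma(u_l-\hat b_i)$ with distinct $l$. So it is divisible by the product
over the $m_i$ smallest indices $l\ne k$. For $k=0,r$ the quotient is a unit,
because the $m_i$ branches have distinct tangents. The ratio of the products
for $k=0$ and $k=r$ is $A_0$ up to a unit. The point $-b_i$ is symmetric.
These cases concern disjoint sets of sheets and may be combined.

At a half period $u_*$, all $\chi_\alpha$ are even in $u-u_*$ up to a common
exponential of a linear function. Hence the determinants are divisible by
$\prod(u_l+u_{l'}-2u_*)$. (This is clear for generic shifts $u_l-u$, and
follows in general by continuity.) Each $Y_\alpha-Y_\beta$ has a simple zero,
and the claim follows.

So the $A_k$ are entire, and $A_r(u)/A_0(-u)$ is an entire unit. A period
multiplies $\chi(u+\hbar)/\chi(u)$ by $e^{\eta(4c-2\hbar)}$. It therefore
multiplies each $M_k/M_0$ by a constant, equal to $e^{2\eta(r^2\hbar-2rc)}$
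for $k=r$. By \eqref{eq:bal} and $\sum m_i^2=2rr'+2$, the ratio
$A_0(-u)/A_0(u)$ has this same multiplier. Thus the unit is constant. The
symmetry $M_{r-k}(u)=M_k(-u)$ near $u=0$ finishes the proof.
\end{proof}

\subsection{Examples}\label{sec:ex}

\emph{Curves of degree one.} If $r=1$, the stable terms vanish, and
\eqref{eq:tr} gives $y$ and $\phi_{0,2}$. The terms of $F$ with $k=0,1,2$ act
on $\frac12\log\sigma(t_j+t_l)$ by $X^{-2}$, $-2\pi_0/X$ and $\pi_0^2$, whose
sum is $\mathcal S^{-2}$. They act on $\frac12\log\sigma(t_j-t_l)$ with the
opposite signs. Hence
\begin{equation}\label{eq:rk1}
F\equiv\frac12\sum_{j,l}\bigl(\sF(t_j+t_l)-\sF(t_j-t_l)\bigr),\qquad
\psi\propto\sqrt{\sigma(2u)}\prod_{j,\pm}\Gamma_\Lambda(\pm u-\hat t_j).
\end{equation}

\emph{Elliptic hypergeometric curves.} A general curve with $r'=1$ is
admissible and rigid, with $2r+2$ distinct $t_j$. By \eqref{eq:rk1} and Lemma
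\ref{lem:fourier} below,
\[
\chi(u)\propto\int\sigma(2v)\prod_{j,\pm}\Gamma_\Lambda(\pm v-\hat t_j-c)
\prod_{\pm,\pm}\Gamma_\Lambda(c-\hbar/2\pm u\pm v)\,dv .
\]
This is the saddle point expansion of the elliptic hypergeometric integral
with $2r+4$ parameters \cite{S}. For $r=2$ we call $C$ the elliptic
hypergeometric curve, and \eqref{eq:QC} is the elliptic hypergeometric
equation.

\section{Free energies and Voros coefficients for rigid elliptic quantum curves}
\label{sec:main}

\subsection{Definition of Voros coefficients}

By (W3), near $a_j$ we have $\psi=\Gamma(u-\hat t_j)e^{R_j(u)}$, where $R_j$
has holomorphic coefficients. The series $\Gamma(s)$ is the Stirling expansion
of a gamma function whose first pole is $s=-\hbar/2$. We define the Voros
coefficient of a path from $a_k$ to $a_j$ by comparing the residues at these
first poles:
\begin{equation}
V_{jk}=\bigl[R_j(\hat t_j-\hbar/2)-R_k(\hat t_k-\hbar/2)\bigr]_+ .
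\end{equation}
This is a regularized integral of $d\log\psi$, with the terms of order
$\hbar^{-1}$ and $\hbar^0$ removed as in \cite{IKT2}. It depends neither on
the path nor on the normalization of $\psi$.

\subsection{Main theorem}

The lattice $K_S^\perp$ carries the Kac--Moody root system $E_{n+1}$, with
simple roots
\[
\alpha_0=h'-h,\qquad\alpha_1=h-e_1-e_2,\qquad
\alpha_i=e_{i-1}-e_i\quad(2\le i\le n).
\]
The class $d$ of a rigid curve is a positive real root (see \cite{R1} or
\S\ref{sec:iii}). Let $I(d)$ be the finite set of positive roots $\beta$ for
which $s_d\beta=\beta+(d\cdot\beta)d$ is negative. Define linear forms
$Z_\beta$ in $b=(b_1,\dots,b_n)$, additively in $\beta$, by
\[
Z_{e_i}=b_i,\qquad Z_h=0,\qquad Z_{h'}=-2c=\frac1r\sum_im_ib_i .
\]
Then $Z_d=0$. Define numbers $\Omega_Z$ by the following identity of formal
sums of linear forms:
\begin{equation}\label{eq:Omega}
\sum_Z\Omega_Z[Z]=\frac12\sum_{\beta\in I(d)}|d\cdot\beta|\,[Z_\beta]
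-\sum_{i<j}m_j[b_i-b_j]+\frac12\sum_im_i[2b_i]-(2r+r')[0].
\end{equation}
We write $\one_j$ for the $j$-th unit vector.

\begin{thm}\label{thm:main}
Let $C$ be an admissible curve. In {\rm(ii)--(iv)} assume that $C$ is rigid,
and regard $F$ as a function of $b$.
\begin{itemize}
\item[\rm(i)] $V_{jk}=\bigl[F(\hat t-\hbar\one_j)-F(\hat t-\hbar\one_k)\bigr]_+$.
\item[\rm(ii)] Let $\mu\in\mathbb C^n$ be such that all $Z(\mu)$ in
\eqref{eq:Omega} are integers. Then, up to an additive constant,
\[
F(b+\hbar\mu)-2F(b)+F(b-\hbar\mu)=\sum_Z\Omega_Z\sum_{|l|<|Z(\mu)|}
\bigl(|Z(\mu)|-|l|\bigr)\log\sigma\bigl(Z(b)+l\hbar\bigr).
\]
\item[\rm(iii)] $F\equiv\sum_Z\Omega_Z\,\sF(Z(b))$. In particular,
\[
F_g=\frac{B_{2g}}{2g(2g-2)}\sum_Z\Omega_Z\,E_{2g-2}\bigl(Z(b)\bigr)\qquad(g\ge2).
\]
\item[\rm(iv)] Let $\nu\in\mathbb C^n$ be as in Theorem \ref{thm:QC}, and let
$m_j=m_k=1$. The Voros coefficient of \eqref{eq:QC} between $b_k$ and $b_j$ is
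\[
V_{jk}=\sum_{l\ge1}\frac{\hbar^l}{l(l+1)}\sum_Z\Omega_Z\,E_l\bigl(Z(b)\bigr)
\sum_{a=Z(\nu-\one_k)}^{Z(\nu-\one_j)-1}B_{l+1}(-a).
\]
Here $a$ increases in steps of one, and $\sum_{a=A}^{A'-1}$ means
$-\sum_{a=A'}^{A-1}$ when $A'-A<0$.
\item[\rm(v)] A general curve of degrees $r,r'\ge2$ is not rigid. On the
family of all admissible curves of these degrees, $F$ is not equivalent to any
finite linear combination of series $\sF(Z)$ with $Z$ affine in $t$.
\end{itemize}
\end{thm}

For the elliptic hypergeometric curve, $d$ is the highest root of $E_7$. The
set $I(d)$ consists of $d$ and the $32$ roots with $d\cdot\beta=-1$, which
gives Theorem \ref{thm:intro}. Parts (iii) and (v) show that, among the
families with distinct $t_j$, a finite formula exists exactly for the rigid
ones.

\subsection{Proof of the main theorem}

\subsubsection{Proof of Theorem \ref{thm:main} (i)}

By \eqref{eq:var}, applying $\hbar\partial_j$ to $\mathcal G(t;\gamma^\nu)$ has
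the same effect as varying $\pi_{\nu_j}$ by $X\pi_{\nu_j}-1$. The first term
comes from the motion of the evaluation point. Since
$\partial_\nu\pi_\nu=X\pi_\nu-1$, we obtain
\[
\mathcal G(t;\gamma^\nu)=F(t+\hbar\nu)\qquad(\nu\in\mathbb C^N).
\]
For $z$ near $a_j$ and $s=u-t_j$, the singular part of $\log\psi$ is
\begin{equation}\label{eq:sing}
\bigl(X^{-1}+\pi_{\nu_j}(-X)\bigr)\log s=\log\Gamma(s-\hbar\nu_j).
\end{equation}
So $R_j$ is $\mathcal G(t;\gamma^\nu+[z])$, with $z$ regularized as a point
near $a_j$. Now $\pi_\nu+e^{(\nu-1/2)X}=\pi_{\nu-1}$. Hence at
$u=\hat t_j-\hbar/2$ the functional $\gamma^\nu+[z]$ becomes
$\gamma^{\nu-\one_j}$, and (i) follows.

\subsubsection{Gluing two curves}

Let $Z$ be a linear form in $t$. To take the \emph{finite part} $\fp F$ at
$Z=0$, we restrict to a line transversal to this hyperplane and take the
constant term of the Laurent series in $Z$. For $g=0$ and $g=1$ we do this
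with the third and first derivatives of $F_g$, respectively, in directions
tangent to the hyperplane. For example, $\fp\sF(Z)\equiv\sF(0)$.

The next lemma is an analogue of \cite[Theorem 1.3]{CCFZ}. The use of the
Euler operator in its proof is taken from \cite{FCCZ}.

\begin{lem}\label{lem:glue}
Let $C_1,C_2$ be admissible curves with the same $c$. Suppose that they cross
transversally at a point which, on each of them, lies in none of the three
sets of {\rm(A2)}. Then the $t_j$ of both curves are coordinates on the
deformation space of the nodal curve $C_1\cup C_2$. The nodal curves form the
hyperplane $Z:=\sum_{a_j\in C_1}t_j+2r_1c=0$, and the smoothings $C$ satisfy
\[
\fp F(C)\equiv F(C_1)+F(C_2).
\]
\end{lem}

\begin{proof}
Genus zero stable maps to $\PP\times\PP$ are unobstructed. By \eqref{eq:Y} the
normal bundle is the dualizing sheaf twisted by the punctures, so the argument
of Lemma \ref{lem:coord} gives the coordinates. Equation \eqref{eq:bal} for
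$C_1$ identifies the nodal divisor.

Near the node, $C$ is an annulus which covers a fixed disc of the $x$-line
twice. It contains two ramification points, and $w(z)\ne w(\bar z)$ elsewhere
on it. The two residues in \eqref{eq:TR} thus combine into an integral over
the boundary of the annulus, which is holomorphic in $Z$.

We claim that, away from the node, $W_{g,k}$ tends to the correlation function
of the disjoint union of $C_1$ and $C_2$. This is clear for $B$. At $Z=0$ the
annulus becomes two discs. At their centres the denominator in \eqref{eq:TR}
has a simple zero and the numerator vanishes. The bracket is holomorphic there
by induction. So the boundary integral vanishes, which proves the claim. As
$\pi_0(0)=0$, the claim settles all terms of $F$ with $k\ge1$.

Let $g\ge2$. The variational formula gives
\[
(2-2g-Z\partial_Z)\,\phi_{g,0}
=\sum_p\Res\,(\phi_{0,1}-Z\partial_Z\phi_{0,1})\,W_{g,1}.
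\]
By Lemma \ref{lem:coord}, the period of $W_{0,1}$ around the annulus is
$\pm2\pi iZ$. Hence $\phi_{0,1}-Z\partial_Z\phi_{0,1}$ is single-valued there.
The annulus again contributes a boundary integral that vanishes at $Z=0$. So
the right side is holomorphic in $Z$, with value
$(2-2g)\bigl(\phi_{g,0}(C_1)+\phi_{g,0}(C_2)\bigr)$ at $0$. Comparing constant
terms gives the assertion for $\phi_{g,0}$.

Finally let $\mu$ be tangent to $Z=0$. For a general point $x_0$, the divisor
$\sum_j\mu_j[a_j]+2(\partial_\mu c)\,x^*[x_0]$ has degree zero on each $C_i$.
By \eqref{eq:F0}, $\partial_\mu\phi_{1,0}$ is the integral of $-W_{1,1}$ along
this divisor. Likewise $\partial_\mu\partial_{\mu'}\phi_{0,0}$ is the
regularized integral of $B$ along two such divisors, plus terms given by $y^*$
and \eqref{eq:tr}, which are additive. The paths of integration can avoid the
annulus, so the claim applies.
\end{proof}

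\subsubsection{Exchanging the two projections}

From now on we use
\[
\hat F=F-\frac12\sum_j\bigl(\sF(2t_j)-\sF(0)\bigr),
\]
for which Lemma \ref{lem:glue} also holds. For $r=1$, \eqref{eq:rk1} reads
\begin{equation}\label{eq:rk1hat}
\hat F\equiv\sum_{j<k}\bigl(\sF(t_j+t_k)-\sF(t_j-t_k)\bigr).
\end{equation}
The dual of $C=(x,w,c)$ is $C'=(w,x,-c)$. We mark its data by primes. Thus
$t_j'=t_j+c$ and $y'=-\partial_vG$. The next lemma is proved in
\S\ref{app:fourier}.

\begin{lem}\label{lem:fourier}
If $C$ and $C'$ are admissible, then
\begin{equation}\label{eq:fourier}
\psi'(v)\propto\int\frac{\sqrt{\sigma(2u)\sigma(2v)}}
{\prod_{\pm,\pm}\Gamma_\Lambda(c+\hbar/2\pm u\pm v)}\,\psi(u)\,du .
\end{equation}
Moreover $V'_{jk}-V_{jk}=[\kappa_j-\kappa_k]_+$, where
\[
2\kappa_j=\sF(2\hat t_j)-\sF(2\hat t_j-2\hbar)
-\sF(2\hat t'_j)+\sF(2\hat t'_j-2\hbar).
\]
\end{lem}

\begin{prop}\label{prop:swap}
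If $C$ and $C'$ are admissible, then
\[
\Delta:=\hat F(C)-\hat F(C')\equiv(r-r')\bigl(\sF(2c)-\sF(0)\bigr).
\]
\end{prop}

\begin{proof}
\emph{Step 1: locally, $\Delta$ depends only on $c$.} The function
$K_j=\phi_{0,1}-\phi'_{0,1}-G$ is constant near $a_j$. Evaluating it at $a_j$
shows that $K_j-K_k+(\partial_j-\partial_k)\Delta_0$ is affine in $t$. By
\eqref{eq:var}, \eqref{eq:phi02} and \eqref{eq:P},
\[
\delta K_j=\delta c\,\log\frac{\prod_l(z-a_l)}{q^2q'^2P(x,w)}
+(\text{terms independent of $z$ and $j$}),
\]
up to a linear form in $\delta t$ with constant coefficients. The fraction has
no zeros or poles, so it is independent of $z$. Hence
$(\partial_j-\partial_k)\Delta_0$ is affine.

Part (i) and Lemma \ref{lem:fourier} with $\nu=\one_j$ give
\[
\bigl[\Delta(t+\hbar\one_j-\hbar\one_k)-\Delta(t)\bigr]_+=0 .
\]
The term $\Delta_0$ does not contribute. By induction on $g$,
$(\partial_j-\partial_k)\Delta_g=0$ for all $g\ge1$. Step 1 now follows from
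\eqref{eq:bal}.

\emph{Step 2: the same holds globally.} Replace $t_j$ by $t_j+\omega_j$, where
$\omega_j\in\Lambda$ and $\sum\omega_j=0$. This does not change $\hat F_g$ for
$g\ge2$. Put $\bar t_j=(t_j+t_j')/2$. By \eqref{eq:phi02} and \eqref{eq:F0},
the changes of $\hat F_0$ and $\hat F_1$ are, in the sense of $\equiv$,
\[
-\sum_j\eta(\omega_j)\Bigl(\frac43\bar t_j^{\,3}-c^2\bar t_j\Bigr)
\quad\text{and}\quad\frac16\sum_j\eta(\omega_j)\,\bar t_j .
\]
These are the same for $C'$, so $\Delta$ does not depend on the choice of the
$t_j$. For fixed $c$, the pairs $(x,w)$ with $C$ and $C'$ admissible form a
connected set. Hence $\Delta\equiv\Delta_{r,r'}(c)$.

\emph{Step 3: computation.} By Lemma \ref{lem:glue}, $\Delta_{r,r'}$ is
additive in $(r,r')\in\mathbb Z_{\ge1}^2$. For $r=r'=1$ we have
$t_1'+t_2'=-(t_3+t_4)$, so $\Delta_{1,1}\equiv0$ by \eqref{eq:rk1hat}.

Next glue a curve $C_1$ of degrees $(r-1,1)$ to a general line
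$L=\{w=\wp(v_0)\}$. The punctures of $L$ are $\pm v_0-c$, so
\[
\fp\hat F(C)\equiv\hat F(C_1)+\sF(2c)-\sF(2v_0).
\]
The curve $C'$ has degree one. Its two new punctures tend to $\pm v_0$, and
their sum is $-Z$. In \eqref{eq:rk1hat} the cross terms cancel in the limit,
so
\[
\fp\hat F(C')\equiv\hat F(C_1')+\sF(0)-\sF(2v_0).
\]
Thus $\Delta_{r,1}\equiv(r-1)(\sF(2c)-\sF(0))$. Additivity gives the case
$r\ge r'$, and exchanging $C$ and $C'$ gives the rest.
\end{proof}

\subsubsection{Changing the second projection}

Let $b_1,b_2$ satisfy $2b_i,\ b_1\pm b_2,\ 2c+b_1+b_2\notin\Lambda$, and put
$\tilde c=c+(b_1+b_2)/2$. The curves of bidegree $(1,1)$ through these two
points of $D$ form a pencil. It defines a function $\tilde w$, which we
normalize by $\tilde w|_D=\wp(u+\tilde c)$. For
$\tilde C=(x,\tilde w,\tilde c)$ we have
\begin{equation}\label{eq:twistY}
\tilde Y=Y\prod_{i=1,2}\frac{\sigma(b_i+u)}{\sigma(b_i-u)}.
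\end{equation}
Indeed, both sides are M\"obius functions of $w$ with the same zero and pole.
Their ratio is an elliptic function of $u$ without zeros or poles, and it
equals $1$ at $u=0$.

Suppose that $C$ has $m_i\ge0$ punctures at $b_i$ and none at $-b_i$. On
$\tilde C$ these are replaced by the other $r-m_i$ points of the same fibre,
with $t=-b_i$.

\begin{prop}\label{prop:twist}
If $C$ and $\tilde C$ are admissible, then, as functions of $b_1,b_2$ and the
remaining $t_j$,
\begin{multline*}
\hat F(\tilde C)-\hat F(C)\equiv\sum_{i=1,2}\ \sum_{t_j\ne b_1,b_2}
\bigl(\sF(t_j-b_i)-\sF(t_j+b_i)\bigr)\\
+(r-m_1-m_2)\bigl(\sF(b_1+b_2)-\sF(b_1-b_2)\bigr).
\end{multline*}
\end{prop}

\begin{proof}
The formulas defining $F$ involve only $x$ and $Y$. So we may treat one factor
of \eqref{eq:twistY} at a time, with data $b,m$. Since $\pi_0$ is odd,
$\gamma^0$ changes by $\tau=-\pi_0(\hbar\partial_u)|_{u=b}\circ\tr$. The
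function $\phi_{0,1}$ changes by $\vartheta=\ell(u+b)-\ell(u-b)$. The stable
$\phi_{g,k}$ are unchanged, and have zero trace when $k\ge1$. Hence their
contributions and $d\phi_{1,0}$ do not change.

Write $L=\log\sigma$, replaced by $\log(\sigma(s)/s)$ at the argument $0$, and
put
\[
U=\sum_j\bigl(L(t_j-b)-L(t_j+b)\bigr)+\frac r2\bigl(L(2b)-L(0)\bigr).
\]
By \eqref{eq:tr}, the terms $(g,k)=(0,1),(0,2)$ change by
\[
\hbar^{-1}\bigl(\gamma^0\vartheta+\tau\phi^*_{0,1}+\tau\vartheta\bigr)
+\bigl(\gamma^0\otimes\tau+\tfrac12\tau\otimes\tau\bigr)\phi^*_{0,2}
=\bigl(\pi_0^2-2\pi_0/X\bigr)U,
\]
where $X$ acts on each function $L$. By \eqref{eq:F0} and \eqref{eq:tr}, the
$(t_j,t_k)$, $(t_j,b)$ and $(b,b)$ entries of the Hessian of $\phi_{0,0}$
change by
\begin{gather*}
\delta_{jk}\bigl(L(t_j-b)-L(t_j+b)\bigr),\qquad -L(t_j-b)-L(t_j+b),\\
\sum_{t_j\ne b}\bigl(L(t_j-b)-L(t_j+b)\bigr)+2(r-2m)L(2b).
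\end{gather*}
This is the Hessian of $\hbar^2X^{-2}U$. So $F$ changes by $U$ with $L$
replaced by $\sF$. The number of punctures at $\pm b$ changes by $r-2m$.
Therefore $\hat F$ changes by $\sum_{t_j\ne b}(\sF(t_j-b)-\sF(t_j+b))$. Apply
this to $b_1$ and then to $b_2$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:main} (iii)}\label{sec:iii}

We may assume that $b$ is general. A \emph{marking} of $S$ is a presentation
of $S$ as a blow-up of $\PP\times\PP$ at ordered points. As in \cite{R1}, the
simple reflections act on markings. The root $\alpha_0$ exchanges $x$ and $w$,
the root $\alpha_1$ replaces $w$ by $\tilde w$ and $(b_1,b_2)$ by
$(-b_2,-b_1)$, and the others permute the $b_i$. These moves preserve $Z_\beta$
for $\beta\in K_S^\perp$.

\emph{Step 1: reduction to a line.} Sort the $m_i$ in decreasing order, and
exchange $x$ and $w$ if $r>r'\ge1$. If now $r\le r'$, then $m_1+m_2>r$.
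Otherwise we would have
\[
\sum m_i^2\le m_1(m_1-m_2)+2m_2(r+r')\le r^2+2m_2r'\le2rr',
\]
contrary to rigidity. So the move $\alpha_1$ lowers $r'$, to $r+r'-m_1-m_2$.
Repeating this, we reach $r'=0$. Then $r=1$, and after sorting
$d=h'-e_1-e_2=\alpha_0+\alpha_1$ is the class of a line.

Let $\beta_1,\dots,\beta_M\in K_S^\perp$ be the roots used. Each satisfies
$d\cdot\beta_k<0$. In every marking that occurs, $2c$, $2b_i$ and $b_i\pm b_j$
are forms $Z_\beta$ with $\beta\in K_S^\perp$ not proportional to $d$. They
are therefore nonzero, and all the moves are defined.

\emph{Step 2: the effect of one move.} Consider any curve on $S$, of class
$d'$, that is admissible in a given marking. List its other punctures after
$b_n$, with multiplicity one, and put
\[
\check F=\hat F+\sum_{i<j}m_j\,\sF(b_i-b_j)+r\,\sF(0).
\]
Here $m_j$ and $r$ refer to that curve. Suppose that it is admissible before
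and after the move $\alpha$. Then $\check F$ changes by
$(d'\cdot\alpha)\,\sF(Z_\alpha)$. For a transposition this is immediate, and
for $\alpha_0$ it is Proposition \ref{prop:swap}. For $\alpha_1$, the change of
$\sum m_j\sF(b_i-b_j)$ cancels all terms of Proposition \ref{prop:twist} except
$(r-m_1-m_2)\sF(b_1+b_2)$. So a curve that is admissible in all the markings
of Step 1 satisfies
\begin{equation}\label{eq:cov}
\check F_{\rm last}-\check F_{\rm first}\equiv
\sum_{k=1}^M(d'\cdot\beta_k)\,\sF(Z_{\beta_k}).
\end{equation}

\emph{Step 3: \eqref{eq:cov} holds for $C$.} The curve $C$ is admissible in
the first and last markings, but perhaps not in the others. Let $A$ be a
general curve of class $h+h'$. Glue it to $C$ at one point and smooth the node
by Lemma \ref{lem:glue} in the last marking, keeping together the punctures at
each $b_i$. We obtain curves $C\#A$ of class $d+[A]$ on the nearby surfaces.

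The curves $A$ and $C\#A$ are immersed and have anticanonical degree $4$, so
their normal bundle is $\mathcal O(2)$. Their deformations are unobstructed
and move the $2$-jet at any point freely. Admissibility in a marking can fail
only in the following ways: the curve passes through one of finitely many
points; it meets one of finitely many curves in a prescribed direction; or it
has second order contact with a fibre. Each is a condition of codimension two
on the $2$-jet. So the general members of both families are admissible in all
the markings, and satisfy \eqref{eq:cov}.

By continuity, \eqref{eq:cov} holds for all smoothings $C\#A$. Take finite
parts, using Lemma \ref{lem:glue} in the first and last markings, and subtract
the identity for $A$. Since the right side is linear in $d'$, we obtain
\eqref{eq:cov} for $C$.

\emph{Step 4: the inversion set.} In a given marking, put
$\Xi=\frac12\sum_{\beta\in I(d)}|d\cdot\beta|\,\sF(Z_\beta)$. Let
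$\alpha\ne d$ be a simple root with $d\cdot\alpha<0$. Then $s_d\alpha$ is
negative, so $\alpha$ and $-s_d\alpha$ lie in $I(d)$. The move $\alpha$
changes the positive roots only by replacing $\alpha$ with $-\alpha$. It
therefore removes exactly these two elements from $I(d)$. Since
$Z_{-s_d\alpha}=-Z_\alpha$, the sum $\Xi$ changes by
$(d\cdot\alpha)\,\sF(Z_\alpha)$. Hence $\Xi$ also satisfies \eqref{eq:cov}.

In the last marking $I(d)=\{\alpha_0,\alpha_1,d\}$, and \eqref{eq:rk1hat} gives
\[
\check F\equiv\sF(b_1+b_2)+\sF(0)\equiv\Xi .
\]
Thus $\check F\equiv\Xi$ in the first marking too, which is (iii).

\subsubsection{Proof of Theorem \ref{thm:main} (ii) and (iv)}

Part (ii) follows from (iii) and the identity
\[
\frac{e^{kX}-2+e^{-kX}}{\mathcal S^2}=\sum_{|l|<k}(k-|l|)\,e^{lX}.
\]
Part (iv) follows from (i), (iii) and
\[
\bigl[\sF(s+(a+1)\hbar)-\sF(s+a\hbar)\bigr]_+
=\Bigl[\frac{e^{aX}}{1-e^{-X}}\log\sigma\Bigr]_+
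=\sum_{l\ge1}\frac{\hbar^lB_{l+1}(-a)}{l(l+1)}E_l(s).
\]

\subsubsection{Proof of Theorem \ref{thm:main} (v)}

For distinct $t_j$ we have $d^2+2=2(r-1)(r'-1)>0$. Suppose that a finite
formula exists. Then $T=(\partial_1-\partial_2)^3F_0$ is a meromorphic function
of $t\in\mathbb C^N$, with at most simple poles along hyperplanes. By analytic
continuation this holds on the whole connected space of admissible curves.

Since $r,r'\ge2$, the space of all maps contains a hypersurface $\mathcal H$ of
curves transversal to $D$ with one ordinary cusp $p$. By the proof of Lemma
\ref{lem:coord}, the kernel of $dt$ at a point of $\mathcal H$ is spanned by
the deformation $(z-p)^{-1}\partial_z(x,w)$. This deformation removes the
cusp, so it is transversal to $\mathcal H$. Hence $t$ immerses $\mathcal H$,
and the image of a general point lies on at most one polar hyperplane.

Take a general arc through that point, tangent to the kernel, with parameter
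$\varepsilon$. Then $t=t_0+O(\varepsilon^2)$. So $T$ is either regular or has a
pole of order at least two in $\varepsilon$. On the other hand, the
contribution of $p$ to the first term of \eqref{eq:third} is a unit times
\[
\Bigl(\frac1{p-a_1}-\frac1{p-a_2}\Bigr)^3\Big/\frac{dw}{dz}(p),
\]
and all other terms are regular. Thus $T$ has a simple pole, a contradiction.
\qed

\subsection{The limit to the Gauss curve}

Let $w=z$, let $x$ be a general map of degree two, and let $c\to0$. By
\eqref{eq:Y},
\[
W_{0,1}=2c\,\frac{dx}{x-w}+4c\,\zeta(u)\,du+O(c^3).
\]
Let $2\lambda_0,2\lambda_1,2\lambda_\infty$ be the residues of $dx/(x-w)$ at
the three fixed points of $x$, so that $\sum\lambda_i=1$. The odd part of this
form defines the Gauss curve. Hence
$(2c)^{2g-2}\phi_{g,0}\to F_g^{\rm Gauss}$ for $g\ge2$.

The punctures form three pairs, with $t_{i+}+t_{i-}=-4c\lambda_i+O(c^3)$. In
$F_g$, the stable terms with $k\ge1$ are $O(c^{3-2g})$. As in \S\ref{sec:ex},
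the unstable terms are
\[
\frac{B_{2g}}{2g(2g-2)}\sum_iE_{2g-2}(t_{i+}+t_{i-})+O(1).
\]
Multiply the formula of Theorem \ref{thm:intro} by $(2c)^{2g-2}$. On the right,
only the sign vectors that are constant on each pair survive the limit. We
obtain \eqref{eq:gauss} for $\sum\lambda_i=1$, and hence in general by
homogeneity.

\section{Conclusion}

We have computed the free energy of every admissible rigid elliptic curve, and
the Voros coefficients between its singular points of multiplicity one. At
multiple points we have only the relation (i).

Two questions remain open. First, we do not know whether the general member of
every rigid class is admissible. If it is not, Steps 1--4 of \S\ref{sec:iii}
still show that $\fp F(C\#A)-F(A)$ exists and is given by (iii), so this limit
can serve as its free energy. Second, we have proved the converse (v) only for
families with distinct $t_j$. All series in this paper are formal, and we have
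not studied their Borel sums.

\appendix
\section{Local analysis of the wave function}\label{sec:app}

\subsection{Proof of Lemma \ref{lem:wave}}\label{app:wave}

Property (W1) is clear, and (W3) follows from \eqref{eq:sing}. For (W2) we use
a local form of the method of \cite{BE}. Subtract from $W_{0,1}$ a holomorphic
form pulled back by $x$; this changes only $H$. We may then assume that
$W_{0,1}=s\,d\xi$ with $\xi=s^2$. We regard $\psi$ as the coefficient of
$\sqrt{d\xi}$.

Let $\Ai$ be the integral in (W2) with $H=0$ and $\beta=1$. A series
$\varphi=e^{2s^3/3\hbar}s^{-1/2}\sum\hbar^kf_k(s)$ with meromorphic $f_k$ is
uniquely of the form $\beta_0\Ai+\beta_1\hbar\Ai'$, where the coefficients of
$\beta_0,\beta_1$ are meromorphic in $\xi$. Integration by parts shows that
(W2) holds if and only if they are holomorphic.

Suppose that they are holomorphic below order $\hbar^k$. Let $P_k\varphi$ be
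the polar part at $s=0$ of the coefficient of $\hbar^k$ in $\beta_0+s\beta_1$.
Put $\mathcal L=\hbar\partial_\xi^2-\xi/\hbar$. From $\mathcal L\Ai=0$ we get,
modulo holomorphic terms,
\begin{equation}\label{eq:Pk}
P_k(\hbar\partial_\xi\varphi)=sP_k\varphi,\qquad
P_k(\mathcal L\varphi)=\partial_sP_k\varphi .
\end{equation}

For a finite set $I$ of points near the ramification point, put
$\psi_I=\psi\sum\prod_JT_J$. The sum runs over the partitions of $I$ into
blocks $J$, and
\[
T_J=\sum_{(g,l+|J|)\ne(0,1)}\frac{\hbar^{2g-2+l+|J|}}{l!}
\Bigl(\prod_{i\in J}\partial_{\xi_i}\Bigr)
(\gamma^\nu+[z])^{\otimes l}\phi_{g,l+|J|}(\,\cdot\,,J).
\]
By the loop equations, the two functions
\[
\psi_{I,z'}+\psi_{I,\bar z'},\qquad
\psi_{I,z',\bar z'}+\hbar^{-1}s'(\psi_{I,\bar z'}-\psi_{I,z'})-\hbar^{-2}\xi'\psi_I
\]
are holomorphic in $\xi'$ at $0$. In a disc that contains $\xi$ and no point
of $I$, their only singularity is a simple pole at $\xi'=\xi$. As $z'\to z$,
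\[
\psi_{I,z'}+\hbar^{-1}s'\psi_I=\frac{\psi_I}{\xi'-\xi}+\partial_\xi\psi_I+O(\xi'-\xi).
\]
So their constant terms at this pole are $\partial_\xi\psi_I+\theta$ and
$d\theta/d\xi$, where $\theta=\psi_{I,\bar z}-\hbar^{-1}s\psi_I$. Express these
by Cauchy's formula and eliminate $\theta$. This gives
\begin{equation}\label{eq:BPZ}
\mathcal L\psi_I=\hbar\partial_\xi\oint\frac{\psi_{I,z'}+\psi_{I,\bar z'}}{\xi'-\xi}
\frac{d\xi'}{2\pi i}
+\oint\frac{s'(\psi_{I,z'}-\psi_{I,\bar z'})-\hbar\psi_{I,z',\bar z'}}{\xi'-\xi}
\frac{d\xi'}{2\pi i}.
\end{equation}

Suppose that some $\psi_I$ violates (W2). Let $k$ be the lowest order at which
this happens for some $I$. The pole orders of the $P_k\psi_I$ are bounded
independently of $I$. Indeed, poles at $s=0$ come only from stable
$\phi_{g,l}$, and at most $k$ such factors, each with $2g-2+l\le k$, occur up
to order $\hbar^k$. Let $e\ge1$ be the largest pole order, and choose $I$
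attaining it. By \eqref{eq:Pk}, $P_k$ of the left side of \eqref{eq:BPZ} has a
pole of order $e+1$. On the right side the order is at most $e$. This
contradiction proves (W2).

For uniqueness, note that (W1)--(W3) are linear conditions. They force the
first nonzero $f_k$ to be holomorphic everywhere, hence constant. Subtract a
multiple of $\hbar^k\psi$ and repeat. \qed

\subsection{Proof of Lemma \ref{lem:fourier}}\label{app:fourier}

We have
\[
\log\Gamma_\Lambda(s+\hbar/2)=\frac{\ell(s)}\hbar+\frac12\log\sigma(s)
+\sum_{k\ge1}\frac{B_{2k}\,\hbar^{2k-1}}{2k(2k-1)}E_{2k-1}(s).
\]
By \eqref{eq:P}, the kernel in \eqref{eq:fourier} times $\sqrt{du\,dv}$ is
therefore $e^{-G/\hbar}\sqrt{dx\,dw/P}$ times a series of rational functions
with poles only on $D$. The phase $\phi_{0,1}-G$ is critical exactly when
$\wp(v)=w(z)$, and the critical value is a primitive of $y'dv$. The phase minus
its critical value is the integral of the two-form in \eqref{eq:Y} over a small
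triangle. In particular it is regular over the half periods as well.

The integral is thus a series \eqref{eq:form} for $C'$. Its coefficients can
have poles only at the punctures and at the ramification points of $x$ and
$w$. We check (W1)--(W3) at these points; Lemma \ref{lem:wave} then gives
\eqref{eq:fourier}.

At a ramification point of $x$, insert (W2). This gives a double integral in
$(\xi,\tau)$ with holomorphic amplitude and nondegenerate Hessian. So no pole
occurs.

At a ramification point of $w$, the phase has a fold, and its mixed derivative
in $x$ and $w$ is nonzero by \eqref{eq:Y}. The Chester--Friedman--Ursell change
of variable \cite{CFU} brings the integral to the form (W2).

At $a_j$, put $s=u-\hat t_j$ and $s'=v-\hat t_j'$. The integrand is
\[
\frac{\Gamma(s)}{\Gamma(s-s'+\hbar/2)}\,e^{R(s,s')},
\]
where $R=\sum_{k\ge-1}\hbar^kR^{(k)}$ has holomorphic coefficients. Write
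$e^R=\varkappa^{s/\hbar}e^{(\lambda+\lambda's')/\hbar}Q$, where the phase of $Q$
vanishes to second order at the origin. At $a_j$ the curve has slope
$ds'/ds=1-\varkappa$, so $\varkappa\ne1$. Let
\[
J(s')=\hbar^{-1/2}\int\frac{\Gamma(s)}{\Gamma(s-s'+\hbar/2)}\,
\varkappa^{s/\hbar}\,ds,
\]
and let $\langle\,\cdot\,\rangle$ denote the normalized expectation for this
integral. Put $(s)_k=\prod_{l=1}^k\bigl(s+(l-\frac12)\hbar\bigr)$. Translation
of $s$ and the functional equation of $\Gamma$ give
\[
J(s'+k\hbar)=\varkappa^k\langle(s)_k\rangle J(s'),\qquad
J(s'+\hbar)=\langle s-s'\rangle J(s').
\]
It follows that
\begin{equation}\label{eq:mom}
J(s')=J_0\,\Gamma(s')\Bigl(\frac\varkappa{1-\varkappa}\Bigr)^{s'/\hbar},\qquad
\langle(s)_k\rangle=(1-\varkappa)^{-k}(s')_k .
\end{equation}
By homogeneity in $(s',\hbar)$, the constant $J_0$ does not depend on $\hbar$.
By \eqref{eq:mom}, the expectation of a polynomial in $s$ is a polynomial in
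$s'$, and the two polynomials take the same value at $-\hbar/2$.

Now rescale $(s,s',\hbar)$ by $\varepsilon$. The expectation is invariant, and
$Q$ becomes $\sum_k\varepsilon^kQ_k$, where $Q_k$ is a polynomial in
$s,s',\hbar^{\pm1}$. For $s'\ne0$ the formal integral depends holomorphically
on $\varepsilon$, and may be differentiated under the integral sign. Hence
\[
\langle Q\rangle(\varepsilon s',\varepsilon\hbar)
=\sum_k\varepsilon^k\langle Q_k\rangle .
\]
No negative powers of $s'$ occur, which proves (W3). Moreover, the value of
$\langle Q\rangle$ at $s'=-\hbar/2$ equals that of $Q$ at $s=s'=-\hbar/2$.

Consequently, in positive powers of $\hbar$ and up to terms independent of $j$,
the difference $R'_j(\hat t_j'-\hbar/2)-R_j(\hat t_j-\hbar/2)$ is the logarithm
of the regular part of the kernel at $u=\hat t_j-\hbar/2$, $v=u+c$. The factors
that depend on $j$ are
\[
\frac{\sqrt{\sigma(2u)\sigma(2v)}}
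{\Gamma_\Lambda(\hbar/2-2u)\,\Gamma_\Lambda(\hbar/2+2v)}.
\]
Since $\log\Gamma_\Lambda=\mathcal S\,\sF$ is odd, their logarithm is
\[
\tfrac12\bigl(\sF(2u+\hbar)-\sF(2u-\hbar)\bigr)
-\tfrac12\bigl(\sF(2v+\hbar)-\sF(2v-\hbar)\bigr)=\kappa_j .
\]
This completes the proof. \qed

\end{document}
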